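\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The general kernel of the integral equations for the spin-weighted spheroidal wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all regular kernels of the integral equations for the spin-weighted spheroidal wave functions, for every $m$ and $s$ and every complex spheroidicity $b$. They are the Fourier components of one expression that does not depend on $m$: an arbitrary rotation-invariant kernel on the sphere, multiplied by $\exp[-ib\sin\theta\sin\theta'\sin(\phi-\phi')]$. The eigenvalues are given by an extension of the Funk--Hecke formula. We deduce a product formula, and a sinc kernel for all $m$ and $s$ which is non-negative as an operator for real $b$ and contains Slepian's kernel as a special case.
\end{abstract}

The response of a rotating black hole to scalar, neutrino, electromagnetic and gravitational waves is governed by the Teukolsky equation \cite{Teu}. Its angular factors are the spin-weighted spheroidal wave functions. They are needed at real frequency for scattering and radiation, and at complex frequency for quasinormal modes \cite{BCC}. At zero frequency they become spin-weighted spherical harmonics, whose integral equations are completely understood: every rotation-invariant kernel gives one, and the Funk--Hecke formula \cite{FH} gives its eigenvalue. Rotation of the black hole destroys the symmetry on which that formula rests.

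Many particular integral equations are known for the spheroidal case. Those for spin zero are classical \cite{Fla} and include the sinc kernel of Slepian and Pollak \cite{SP}. Tian \cite{Tian} found an exponential kernel for $m\ge|s|$ and raised the question of a sinc kernel for $s\ne0$. Moumni and Amara \cite{MA} studied the spectrum of this exponential kernel. For the confluent Heun equation, Lambe and Ward \cite{LW}, Masuda and Suzuki \cite{MS} and, most extensively, El-Jaick and Figueiredo \cite{EF} constructed families of hypergeometric kernels. Connett, Markett and Schwartz \cite{CMS} proved product formulas for spin zero, and Kontsevich and Odesskii \cite{KO} developed an algebraic theory of such formulas for equations of Heun type.

In this paper we show that the Funk--Hecke formula survives for every spin and every complex frequency once a single exponential factor is inserted, and that it then yields \emph{all} the kernels. To our knowledge, neither this formula for general spin nor the classification has been given before. We then use it to construct the sinc kernel for arbitrary $m$ and $s$.

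Write the wave function as $Z=S(x)e^{im\phi}$ with $x=\cos\theta$. In the notation of \cite{Tian}, the angular equation is
\begin{equation}
[L_x+A]S=0,\qquad
L_x=\partial_x(1-x^2)\partial_x+s+b^2x^2-2bsx-\frac{(m+sx)^2}{1-x^2}.
\label{ode}
\end{equation}
Here $b=a\omega$ is any complex number, and $2s$ and $m-s$ are integers. The reflection $(s,x)\to(-s,-x)$ changes $L_x$ only by a constant, so we take $s\ge0$. Put
\begin{equation}
\alpha=|m+s|,\qquad \beta=|m-s|,\qquad
p(x)=\Big(\frac{1-x}{2}\Big)^{\alpha/2}\Big(\frac{1+x}{2}\Big)^{\beta/2}.
\end{equation}
We call a function \emph{regular} if it equals $pu$ with $u\in C^\infty[-1,1]$. The wave functions $S$ are the nonzero regular solutions of eq.~(\ref{ode}). With $l_0=\max(|m|,s)$ we have
\begin{equation}
\begin{split}
p^{-1}L_x\,p={}&(1-x^2)\partial_x^2+[\beta-\alpha-(\alpha+\beta+2)x]\partial_x\\
&+b^2x^2-2bsx+s(s+1)-l_0(l_0+1).
\end{split}
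\label{jac}
\end{equation}
Hence $L_x$ preserves regular functions and can be integrated by parts on them without boundary terms. The exponents of (\ref{jac}) at $x=-1$ are $0$ and $-\beta$, so for given $A$ a regular solution $pu$ is determined by $u(-1)$.

By a \emph{regular kernel} we mean a function
\begin{equation}
K(x,y)=p(x)p(y)G(x,y),\qquad G\in C^\infty([-1,1]^2),
\label{reg}
\end{equation}
which satisfies
\begin{equation}
[L_x-L_y]K(x,y)=0.
\label{pde}
\end{equation}
Its integral operator commutes with $L_x$ on regular functions. Therefore every wave function obeys an integral equation
\begin{equation}
\int_{-1}^1K(x,y)S(y)\,dy=\mu S(x).
\label{ie}
\end{equation}
Our problem is to find every such $K$ together with its eigenvalues $\mu$. Kernels that are only square integrable will be obtained as limits.

The answer is best written on the sphere. Let $n,n'$ be the unit vectors with polar angles $(\theta,\phi)$, $(\theta',\phi')$, and let $e$ be the unit vector along the axis. Put $y=\cos\theta'$, $\psi=\phi-\phi'$, $r=\cos\frac\theta2\cos\frac{\theta'}2$, $\rho=\sin\frac\theta2\sin\frac{\theta'}2$, and
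\begin{equation}
\begin{split}
t&=n\cdot n'=xy+4r\rho\cos\psi,\\
\tau&=n\cdot(e\times n')=4r\rho\sin\psi,\\
w&=w(n,n')=re^{-i\psi/2}+\rho e^{i\psi/2}.
\end{split}
\label{vars}
\end{equation}
Note that $|w|^2=(1+t)/2$ and $p(x)p(y)=\rho^\alpha r^\beta$. For a function $g$ on $[-1,1]$, our kernels are
\begin{equation}
\boxed{\ \mathcal K_g(n,n')=w^{2s}\,g(t)\,e^{-ib\tau},\qquad
K_g(x,y)=\frac1{2\pi}\int_0^{2\pi}\mathcal K_g\,e^{-im\psi}\,d\psi.\ }
\label{ker}
\end{equation}
Their eigenvalues involve a second differential operator and the bilinear form for which it is symmetric,
\begin{align}
T&=(1-t^2)\partial_t^2+[2s-(2s+2)t]\partial_t+b^2t^2+2bmt,\label{T}\\
\langle g,h\rangle&=\int_{-1}^1g(t)h(t)\Big(\frac{1+t}2\Big)^{2s}dt.
\end{align}
Our main result consists of the following three statements, valid for all $m$, $s\ge 0$ and $b\in\mathbb C$.

\medskip
(I) \emph{For every $g\in C^\infty[-1,1]$, $K_g$ is a symmetric regular kernel, and}
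\begin{equation}
L_xK_g=L_yK_g=K_{Tg}.
\label{inter}
\end{equation}

(II) \emph{Let $S$ be a wave function with eigenvalue $A$. Let $\lambda$ be the solution of $[T+A]\lambda=0$ that is analytic at $t=1$ with $\lambda(1)=1$. Then $\lambda$ is entire, and the eigenvalue of $K_g$ in eq.~(\ref{ie}) is $\mu=\langle g,\lambda\rangle$. More generally, for every integrable $g$,}
\begin{equation}
\int_{S^2}\mathcal K_g(n,n')Z(n')\,dn'=2\pi\langle g,\lambda\rangle\,Z(n).
\label{FH}
\end{equation}

(III) \emph{Every regular kernel equals $K_g$ for some $g\in C^\infty[-1,1]$. If $|m|\le s$, then $g$ is unique. If $|m|>s$, then $K_g=0$ exactly when $g$ is $e^{\operatorname{sgn}(m)bt}$ times a polynomial of degree less than $|m|-s$.}
\medskip

For $b=s=0$, $\lambda$ is a Legendre polynomial and eq.~(\ref{FH}) is the Funk--Hecke formula. For $s=0$ and exponential $g$, it amounts to the classical expansion of a plane wave in spheroidal functions \cite{Fla}, so the spinless case of eq.~(\ref{FH}) can also be reached by superposing plane waves. The factor $e^{-ib\tau}$ is the one that occurs in twisted convolution on the plane \cite{Tha}. The operator $T$ arises from $L_x$ by the permutation of parameters that Hatsuda \cite{Hat} drew from the gauge-theory correspondence of \cite{AGH}. Here it supplies the analogue of the Legendre polynomial.

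We first prove (I). Let $\nabla$ and $\Delta$ be the gradient and Laplacian in $n$, and set
\[
M=-i\partial_\phi,\qquad D=(D_1,D_2)=\Big(\partial_\theta,\ \frac{\partial_\phi+is\cos\theta}{\sin\theta}\Big),\qquad
D^2=\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+D_2^2 .
\]
The operator $\mathcal L=D^2+s+b^2x^2-2bsx$ acts as $L_x$ on the $m$-th Fourier component. The functions $t$ and $\tau$ are linear in $n$, and $\tau^2=1-x^2-y^2-t^2+2txy$. This gives
\begin{equation}
\begin{gathered}
\Delta t=-2t,\qquad \Delta\tau=-2\tau,\qquad \partial_\phi t=-\tau,\qquad \partial_\phi\tau=t-xy,\\
|\nabla t|^2=1-t^2,\qquad |\nabla\tau|^2=1-y^2-\tau^2=x^2+t^2-2txy,\\
\nabla t\cdot\nabla\tau=-t\tau,\qquad n\cdot(\nabla t\times\nabla\tau)=x-ty.
\end{gathered}
\label{geom}
\end{equation}
Next consider $R=w^{2s}$. Each term of its binomial expansion is a multiple of $p(x)e^{im\phi}$ for some $|m|\le s$, so eq.~(\ref{jac}) with $b=0$ gives $(D^2+s)R=0$. Differentiating $w$ gives $D_2R=iD_1R$, while $|w|^2=(1+t)/2$ gives $\operatorname{Re}(DR/R)=s\nabla t/(1+t)$. These two relations determine $DR$. Also $4\bar wMw=i\tau-x-y$. Thus, for any function $F$ and $t\neq-1$,
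\begin{equation}
\nabla F\cdot DR=\frac{sR}{1+t}\big[\nabla t\cdot\nabla F+i\,n\cdot(\nabla t\times\nabla F)\big],
\qquad MR=-sR\,\frac{x+y-i\tau}{1+t}.
\label{spin}
\end{equation}
Insert $F=g(t)e^{-ib\tau}$ in
\[
\mathcal L(RF)=R\,[\Delta F+(b^2x^2-2bsx)F]+2\nabla F\cdot DR .
\]
Eqs.~(\ref{geom}) and (\ref{spin}) yield
\begin{align}
\frac{\mathcal L\mathcal K_g}{Re^{-ib\tau}}
={}&(1-t^2)g''+[2s-(2s+2)t]g'+2ib\tau\,(tg)'\nonumber\\
&-b^2(t^2-2txy)g-2bs\,\frac{x+y-i\tau}{1+t}\,tg,\label{LK}\\
\frac{M\mathcal K_h}{Re^{-ib\tau}}
={}&i\tau h'-b(t-xy)h-s\,\frac{x+y-i\tau}{1+t}\,h.\label{MK}
\end{align}
Take $h=tg$ and subtract $2b$ times eq.~(\ref{MK}) from eq.~(\ref{LK}). All terms containing $x$, $y$ or $\tau$ cancel, and we are left with
\begin{equation}
\mathcal L\mathcal K_g-2bM\mathcal K_{tg}=\mathcal K_{\tilde g},\qquad
\tilde g=(1-t^2)g''+[2s-(2s+2)t]g'+b^2t^2g.
\end{equation}
By continuity this also holds at $t=-1$. Its $m$-th Fourier component is $L_xK_g=K_{Tg}$. The quantities (\ref{vars}) are symmetric in $x,y$ at fixed $\psi$, so every $K_g$ is symmetric, and eq.~(\ref{inter}) follows.

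It remains to check the form (\ref{reg}). Extend $g$ smoothly to the real line and treat $r,\rho$ as independent real variables, with $t=2|w|^2-1$. Then
\begin{equation}
\mathcal K_g=e^{is\psi}\Phi,\qquad
\Phi=W^{2s}g(2W\bar W-1)\,e^{2b\rho(W-\bar W)},\qquad W=\rho+re^{-i\psi}.
\label{Phi}
\end{equation}
So $K_g$ is the Fourier coefficient of index $m-s$ of the smooth function $\Phi$ on the circle of radius $r$ about $W=\rho$. It has parity $(-1)^\beta$ in $r$, and Taylor's formula gives
\begin{equation}
K_g=\frac{r^\beta}{\beta!}\,\partial^\beta\Phi\Big|_{W=\rho}+O(r^{\beta+1}),\qquad
\partial=\begin{cases}\partial/\partial\bar W,&m\ge s,\\ \partial/\partial W,&m<s.\end{cases}
\label{taylor}
\end{equation}
Using $r+\rho e^{i\psi}$ in place of $W$ shows likewise that $K_g$ is $O(\rho^\alpha)$ and has parity $(-1)^\alpha$ in $\rho$. Hence $K_g/(\rho^\alpha r^\beta)$ is smooth and even in both variables. By Whitney's theorem on even functions \cite{Whi}, it is a smooth function of $r^2=(1+x)(1+y)/4$ and $\rho^2=(1-x)(1-y)/4$. This proves (I).

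We turn to (II). For smooth $g$, let $\mu(g)$ be the eigenvalue of $K_g$ on $S$. The left side of eq.~(\ref{FH}) is then $2\pi\mu(g)Z(n)$, and eq.~(\ref{inter}) implies
\begin{equation}
\mu\big([T+A]g\big)=0.
\label{weak}
\end{equation}
Fix $n$ away from the poles with $Z(n)\ne0$. Use polar coordinates $(t,\chi)$ about $n$, so that $dn'=dt\,d\chi$. The function $n'\mapsto w^{2s}Z(n')$ is single valued and continuous on the sphere. Therefore $\mu(g)=\langle g,\lambda\rangle$, where for the moment $\lambda$ is the continuous function on $(-1,1]$ defined by
\begin{equation}
\frac1{2\pi}\int_{n\cdot n'=t}w^{2s}e^{-ib\tau}Z(n')\,d\chi
=\Big(\frac{1+t}2\Big)^{2s}\lambda(t)\,Z(n).
\label{mean}
\end{equation}
Shrinking the circle to the point $n$ gives $\lambda(1)=1$.

For $g$ supported in $(-1,1)$, eq.~(\ref{weak}) says that $\lambda$ is a weak, hence classical, solution of $[T+A]\lambda=0$. Both exponents at $t=1$ are zero and $\lambda$ is bounded there, so it is the analytic solution named in (II). Now take $g=1$ near $t=-1$ and $g=0$ near $t=1$. Integration by parts in eq.~(\ref{weak}) shows that $(1+t)^{2s+1}\lambda'(t)\to0$ as $t\to-1$. This excludes the singular solution, which behaves as $(1+t)^{-2s}$, or as $\log(1+t)$ if $s=0$. So $\lambda$ is analytic at both finite singular points and is entire.

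We have proved eq.~(\ref{FH}) for all smooth $g$ and all $n$. Hence the mean value formula (\ref{mean}) holds for all $n$, and integrating it against an integrable $g$ completes the proof of (II).

To prove (III), we first show that a regular kernel with $G(x,-1)\equiv0$ vanishes. Write $L=L^0+U$ on $L^2(-1,1)$, where $U=b^2x^2-2bsx$. The operator $L^0$ is self-adjoint, with the Jacobi basis $pP_k^{(\alpha,\beta)}$ as eigenfunctions and with eigenvalues $s(s+1)-l(l+1)$, $l=l_0+k$. The regular functions are those whose coefficients in this basis decay faster than every power of $k$. Since $U$ is bounded and five-diagonal in this basis, $L^j$ and $(L^0)^j$ have the same domain for every $j$. Thus any function in the domain of all powers of $L$ is regular. In particular, so is every root vector, that is, every solution of $[L+A]^j\varphi=0$.

We use Keldysh's theorem \cite[Ch.~V, \S10]{GK}: the root vectors of a bounded perturbation of a self-adjoint operator with trace-class resolvent span a dense subspace. For a root vector $\varphi$ with $[L+A]^j\varphi=0$, put
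\[
\tilde\varphi(y)=\int_{-1}^1K(x,y)\varphi(x)\,dx .
\]
By eq.~(\ref{pde}), $[L+A]\tilde\varphi$ is the transform of $[L+A]\varphi$, which vanishes by induction on $j$. So $\tilde\varphi$ is a regular solution of eq.~(\ref{ode}). Since $\tilde\varphi/p$ vanishes at $y=-1$, we get $\tilde\varphi=0$. Density of the root vectors gives $K=0$.

A regular kernel is therefore determined by the smooth function $f(t)=G(-t,-1)$, and we need only compute $f$ for $K_g$. The substitution $(m,b,x,y,\psi)\to(-m,-b,-x,-y,-\psi)$ preserves both $L_x$ and eq.~(\ref{ker}), so we may assume $m\ge0$. As $y\to-1$ we have $r\to0$ and $2\rho^2-1\to-x$. In eq.~(\ref{Phi}), $\partial/\partial\bar W$ acts on $g$ as $2W\partial_t-2b\rho$. After writing $W^{2s}=(2\bar W)^{-2s}(1+t)^{2s}$, we see that $\partial/\partial W$ acts on $(1+t)^{2s}g$ as $2\bar W\partial_t+2b\rho$. Eq.~(\ref{taylor}) now gives
\begin{equation}
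f=\begin{cases}
\dfrac{2^\beta}{\beta!}\,(\partial_t-b)^\beta g,& m\ge s,\\[3mm]
\dfrac{(1+t)^{-\alpha}}{\beta!}\,(\partial_t+b)^\beta\big[(1+t)^{2s}g\big],&0\le m<s.
\end{cases}
\label{bv}
\end{equation}
This can be solved for every smooth $f$. If $m=s$ then $g=f$, and otherwise a solution is
\begin{equation}
g(t)=\begin{cases}
\displaystyle\frac{\beta}{2^\beta}\int_{-1}^t(t-v)^{\beta-1}e^{b(t-v)}f(v)\,dv,&m>s,\\[4mm]
\displaystyle\frac{\beta}{(1+t)^{2s}}\int_{-1}^t(t-v)^{\beta-1}e^{-b(t-v)}(1+v)^\alpha f(v)\,dv,&0\le m<s.
\end{cases}
\label{inv}
\end{equation}
In the second line $\alpha+\beta=2s$, and the substitution $1+v=(1+t)z$ shows that $g$ is smooth at $t=-1$.

Finally set $f=0$ in eq.~(\ref{bv}). For $m\ge s$, the solutions are $e^{bt}$ times the polynomials of degree less than $m-s$. For $0\le m<s$, the function $e^{bt}(1+t)^{2s}g$ is a polynomial of degree less than $\beta$ with a zero of order $2s\ge\beta$, so $g=0$. This proves (III).

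Relaxing smoothness produces only limits of these kernels. Let $Q$ be a Hilbert--Schmidt operator that commutes with the resolvent of $L$, and hence with the analytic semigroup $e^{\varepsilon L}$. For $\varepsilon>0$, both $e^{\varepsilon L}$ and its adjoint map $L^2$ boundedly into the domain of every power of $L^0$. The matrix of $e^{2\varepsilon L}Q=e^{\varepsilon L}Qe^{\varepsilon L}$ in the Jacobi basis therefore decays faster than every power in both indices. Its kernel is thus regular, and it tends to that of $Q$ in $L^2$ as $\varepsilon\to0$. So \emph{every square-integrable kernel commuting with $L$ is an $L^2$ limit of kernels $K_g$; in particular, it is symmetric.}

The simplest examples follow from $t\mp i\tau=xy+4r\rho e^{\mp i\psi}$, by reading off one Fourier coefficient in eq.~(\ref{ker}):
\begin{equation}
\begin{array}{lll}
m\ge s:& g=(t/2)^{m-s}e^{bt},& G=e^{bxy},\\[1mm]
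m\le-s:& g=(t/2)^{|m|-s}e^{-bt},& G=e^{-bxy},\\[1mm]
|m|<s:& g=e^{bt},& \displaystyle G=e^{bxy}\sum_{j=0}^{s-m}\binom{2s}{s-m-j}\frac{[b(1-x)(1-y)]^j}{j!}.
\end{array}
\label{elem}
\end{equation}
The first line is the kernel of \cite{Tian}. By (III), every regular member of the families in \cite{LW,MS,EF} is also of the form (\ref{ker}), with $g$ given by eq.~(\ref{inv}).

The choice $g=\lambda$ gives a product formula. By eq.~(\ref{inter}), $K_\lambda$ solves eq.~(\ref{ode}) in each variable, so $K_\lambda=C\,S(x)S(y)$. By (II), $C\int S^2dx=\langle\lambda,\lambda\rangle$. Hence
\begin{equation}
\langle\lambda,\lambda\rangle\,S(x)S(y)
=\frac{\int_{-1}^1S(v)^2dv}{2\pi}\int_0^{2\pi}w^{2s}\lambda(t)\,e^{-ib\tau-im\psi}\,d\psi .
\label{prod}
\end{equation}
For real $b$ and real $S$, both constants are positive. For any $b$ and $m\ge0$ one may instead put $f(t)=u(-t)$ in eq.~(\ref{inv}), where $S=pu$ and $u(-1)=1$. Then $K_g=S(x)S(y)$, which expresses the product linearly in $u$, through elementary factors that do not depend on $A$. This extends the angular product formulas of \cite{CMS}, at integer order, to every spin.

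We now come to the sinc kernel. For $m=s=0$ and $b=ic$ with $c$ real, the kernel $\sin c(x-y)/c(x-y)$ arises by composing a finite Fourier transform with its adjoint \cite{SP}. The same construction works for all $m$ and $s$ if it is carried out on the sphere. For a complex parameter $\kappa$, put
\begin{equation}
X(n)=\kappa\,n+b\,e\times n .
\end{equation}
For real $\kappa$ and $b$ this is Kerr's parametrization \cite{Kerr} of the oblate spheroid with semi-axes $\sqrt{\kappa^2+b^2}$ and $|\kappa|$. Let $\sigma$ be the vector of Pauli matrices, and let
\[
o(n)=\big(\cos\tfrac\theta2\,e^{-i\phi/2},\ \sin\tfrac\theta2\,e^{i\phi/2}\big)^{\rm T},
\qquad V=o(n')^\dagger\sigma\,o(n).
\]
Holding $w$ and $V$ fixed under the derivatives, define
\begin{equation}
\Sigma_\kappa(n,n')=\Big(\frac{w-iV\cdot\nabla_Y}{2}\Big)^{2s}\,
\frac{\sin\sqrt{Y\cdot Y}}{\sqrt{Y\cdot Y}}\ \bigg|_{Y=X(n)-X(n')} .
\label{sinc}
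\end{equation}
At the point of evaluation,
\begin{equation}
Y\cdot Y=2(\kappa^2+b^2)(1-t)-b^2(x-y)^2.
\label{dist}
\end{equation}

\medskip
(IV) \emph{For all complex $b$ and $\kappa$, every wave function satisfies}
\begin{equation}
\int_{S^2}\Sigma_\kappa(n,n')Z(n')\,dn'=\pi\,\hat\lambda(\kappa)\hat\lambda(-\kappa)\,Z(n),
\qquad \hat\lambda(\kappa)=\langle e^{i\kappa t},\lambda\rangle .
\label{sinceq}
\end{equation}
\emph{For real $b$ and $\kappa$ the operator is Hermitian and non-negative. For fixed real $b$, all its eigenvalues are positive except at countably many real $\kappa$.}
\medskip

To see this, take $g_\pm=e^{\pm i\kappa t}$. For a unit vector $k$, eq.~(\ref{ker}) becomes
\[
\mathcal K_{g_+}(n,k)=w(n,k)^{2s}e^{ik\cdot X(n)},\qquad
\mathcal K_{g_-}(k,n')=w(k,n')^{2s}e^{-ik\cdot X(n')}.
\]
Since $w(n,n')=o(n')^\dagger o(n)$ and $o(k)o(k)^\dagger=(1+k\cdot\sigma)/2$, we have $w(n,k)w(k,n')=(w+k\cdot V)/2$. The average of $e^{ik\cdot Y}$ over $k$ is $\sin\sqrt{Y\cdot Y}/\sqrt{Y\cdot Y}$. Therefore
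\begin{equation}
\Sigma_\kappa(n,n')=\frac1{4\pi}\int_{S^2}\mathcal K_{g_+}(n,k)\,\mathcal K_{g_-}(k,n')\,dk ,
\end{equation}
and two applications of eq.~(\ref{FH}) give eq.~(\ref{sinceq}). For real $b$ and $\kappa$ the two factors are adjoint to each other, and the functions $Z$ form an orthogonal basis. The eigenvalues are then $\pi|\hat\lambda(\kappa)|^2$. Each $\hat\lambda$ is a nonzero entire function, so it has only countably many zeros. This proves (IV).

The known sinc kernels are contained in eq.~(\ref{sinc}). Let $s=0$ and $b=ic$. At $\kappa=c$, eq.~(\ref{dist}) gives exactly $\Sigma_c=\sin c(x-y)/c(x-y)$. For $m\ge0$ and $\delta=\kappa^2-c^2$, Taylor expansion shows that the $m$-th Fourier coefficient of $\Sigma_\kappa$ is
\begin{equation}
\frac{\delta^m}{2^m m!}\,(1-x^2)^{m/2}(1-y^2)^{m/2}\,\frac{j_m(c(x-y))}{[c(x-y)]^m}+O(\delta^{m+1}),
\end{equation}
where $j_m$ is the spherical Bessel function. The leading term is the Bessel kernel obtained for $s=0$ in \cite{Tian}.

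The extremal property of the sinc kernel also carries over. For real $b$ and $\kappa$, the function
\[
\Psi(n)=\int_{S^2}w(n,k)^{2s}e^{ik\cdot X(n)}F(k)\,dk
\]
is a spinor component, on the spheroid, of a superposition of spin-$s$ plane waves with amplitude $F$. By eq.~(\ref{FH}), the map $F\mapsto\Psi$ multiplies each $Z$ by $2\pi\hat\lambda(\kappa)$. So the spin-weighted spheroidal wave functions are orthogonal both as amplitudes and as fields on the spheroid, with the measure $dn$. Ordered by $|\hat\lambda(\kappa)|$, they successively maximize the concentration $\|\Psi\|^2/\|F\|^2$.

\medskip
Discussion: we record four further consequences.

(1) For real $b$ the correspondence between $L$ and $T$ can be made exact, index by index. Let $a_0<a_1<\cdots$ be the eigenvalues of $-T$ on smooth functions. By Sturm's theorem, the eigenfunction $\lambda_k$ has $k$ zeros in $(-1,1)$. Put $N=l_0-s$. By (I) and (III), the space $\{g:K_g=0\}$ is invariant under $T$ and has dimension $N$, and its nonzero elements have fewer than $N$ zeros. It is therefore spanned by $\lambda_0,\dots,\lambda_{N-1}$.

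For $k\ge N$ we have $K_{\lambda_k}\ne0$, so $a_k$ is an eigenvalue of eq.~(\ref{ode}). Conversely, by (II) and eq.~(\ref{prod}), every eigenvalue $A$ is some $a_k$ with $K_{\lambda_k}\ne0$. With the usual increasing labelling $l=l_0,l_0+1,\dots$, this means $A_{slm}=a_{l-s}$. Now $T$ depends on $m$ only through the bounded term $2bmt$, so the min--max principle gives
\begin{equation}
|A_{slm}-A_{slm'}|\le2|b|\,|m-m'|,\qquad |m|,|m'|\le l .
\end{equation}
The constant $2$ cannot be lowered, because $A_{011}-A_{010}=2b+O(1)$ as $b\to+\infty$ \cite{Fla}.

(2) For real $b$ we have $|e^{-ib\tau}|=1$, so the Hilbert--Schmidt norm of $\mathcal K_g$ is independent of $b$. Computing it from eq.~(\ref{ker}) and from eq.~(\ref{FH}) gives, for continuous $g$, the sum rule
\begin{equation}
\sum_{l,m}|\langle g,\lambda_{lm}\rangle|^2=2\langle g,\bar g\rangle ,
\end{equation}
where $\lambda_{lm}$ is the function $\lambda$ belonging to $A_{slm}$.

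(3) For $s>0$, Hermitian kernels exist only when $b$ is real. Indeed, a regular kernel is symmetric, so if it is Hermitian it is real. The imaginary part of eq.~(\ref{pde}) is then $[q(x)-q(y)]K=0$ with $q=\operatorname{Im}(b^2x^2-2bsx)$. If $s>0$ and $b$ is not real, $q$ is a nonconstant polynomial and $K=0$. So for nonzero spin a self-adjoint concentration problem of this kind is possible in the oblate case, as in (IV), but not in the prolate case.

(4) For $m\ge s>0$, three further exponential kernels are listed in \cite{Tian}. They are the kernels (\ref{elem}) for the parameters $(m,-b)$, $(-m,-b)$ and $(-m,b)$. When $b\ne0$, the corresponding operators differ from $L_x$ by nonconstant functions of $x$, so these kernels do not satisfy eq.~(\ref{pde}) for $(m,b)$. The sinc-like kernels for $s\neq0$ that were built from them are not symmetric in $x$ and $y$, and hence do not commute with $L$. Eq.~(\ref{sinc}) replaces them. The first exponential kernel of \cite{Tian} and its kernels for $s=0$ are unaffected.

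\medskip
Conclusion: for all $m$, $s$ and complex $b$, the regular kernels of the integral equations for the spin-weighted spheroidal wave functions are exactly those of eq.~(\ref{ker}). Their eigenvalues are given by eq.~(\ref{FH}), and the function $g$ is recovered from the kernel by eq.~(\ref{inv}). They lead to the product formula (\ref{prod}) and to the sinc kernel (\ref{sinc}) for every spin.

\end{document}
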